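\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\T{{\bf T}}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\cB{{\mathcal B}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\UHF{{\rm UHF}}
\def\id{{\rm id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\AInn}{AInn}

\title[Homogeneity of invariant pure states]{Homogeneity of the invariant pure states of a C*-dynamical system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a compact group $G$ acts on a separable C*-algebra $A$, we show that two invariant pure states are conjugate by an automorphism which is asymptotically inner in $A^G$ exactly when they define the same primitive ideal of $A^G$. We also give a complete invariant for extremal invariant states, and a version for locally compact groups up to an arbitrarily small cocycle. Modulo automorphisms commuting with the gauge action, the irreducible representations of the Cuntz algebra $\cO_d$ are shown to correspond bijectively to the conjugacy classes of ergodic automorphisms of injective von Neumann algebras with separable predual.
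\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a separable C*-algebra, and let $\omega_1,\omega_2$ be pure states whose GNS representations have the same kernel. Then $\omega_2=\omega_1\circ\beta$ for some automorphism $\beta$. This goes back to Powers \cite{Pow67} for UHF algebras and to Bratteli \cite{Bra72} for AF algebras. Bratteli and Kishimoto \cite{BK00} obtained it for the gauge-invariant pure states of the Cuntz algebra $\cO_d$. After the work of Futamura, Kataoka and Kishimoto \cite{FKK01}, the general case was settled by Kishimoto, Ozawa and Sakai \cite{KOS03}, with $\beta$ asymptotically inner. For type III representations of nuclear algebras see \cite{FKK03}, \cite{GN13}.

The general theorem loses one feature of \cite{BK00}: the automorphism constructed there for two disjoint states commutes with the gauge action. Some other equivariant results are known. In her classification of split states, Ogata \cite{Oga21} treated product type actions of finite groups on UHF algebras, where the invariant is a class in $H^2(G,\T)$. Mazhar and Shapiro \cite[Section 4.1]{MS26} obtained transitivity on the invariant pure states for certain pointwise outer actions on simple unital algebras, with simple fixed point algebra. Here we solve the equivariant problem for every action of a compact group, and up to a cocycle for every action of a locally compact group.

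We fix some notation. Groups are second countable, actions are continuous, and representations are nondegenerate. Hilbert spaces other than ultrapowers are separable. Let $\alpha$ be an action of a compact group $G$ on $A$. We denote by $\AInn_G(A)$ the group of automorphisms of the form
$$
\beta(a)=\lim_{t\to\infty}u_tau_t^*,\qquad a\in A,
$$
where $(u_t)_{t\geq0}$ is a continuous path of unitaries in the fixed point algebra $A^G$ (with a unit adjoined if necessary) and $u_0=1$. Such automorphisms are \emph{equivariant}, that is, they commute with $\alpha$. An invariant state $\omega$ has a covariant GNS representation $(\pi_\omega,U_\omega,H_\omega,\Omega_\omega)$, and $G$ acts by $\Ad U_\omega$ on
$$
R_\omega=\pi_\omega(A)'.
$$
We call $\omega$ \emph{ergodic} if it is extremal among invariant states, or equivalently if $R_\omega^G=\C$.

Our main result, Theorem~\ref{ergodic}, is a complete invariant for ergodic states under $\AInn_G(A)$, with no assumption on the action. For invariant pure states it reads
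\begin{equation}\label{main}
\omega_2\in\omega_1\circ\AInn_G(A)\quad\Longleftrightarrow\quad
\ker\pi_{\omega_1|A^G}=\ker\pi_{\omega_2|A^G}.
\end{equation}
The trivial group gives the theorem of \cite{KOS03}, and the gauge action gives that of \cite{BK00}. The condition is needed even for simple $A$. For example, let $\T$ act on $\bigotimes_1^\infty M_2$ by
\begin{equation}\label{example}
\alpha_z=\bigotimes\Ad\,{\rm diag}(1,z).
\end{equation}
The product states given by $e_1\otimes e_1\otimes e_1\otimes\cdots$ and $e_1\otimes e_2\otimes e_1\otimes e_2\otimes\cdots$ are pure and invariant. Only the first is multiplicative on the fixed point algebra, so no equivariant automorphism relates them.

We determine the range of the invariant under the following assumption:
\begin{itemize}
\item[(M)] $A$ is separable and unital, $\alpha$ is faithful, $A\cap(A^G)'=\C$, and $A^G$ is simple and infinite-dimensional.
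\end{itemize}
This holds for the gauge action $s_i\mapsto zs_i$ of $\T$ on $\cO_d=C^*(s_1,\ldots,s_d)$, $2\leq d<\infty$, whose fixed point algebra $\UHF_d$ is the UHF algebra of type $d^\infty$. The answer, a special case of Theorem~\ref{states}, does not depend on $A$.

\begin{corollary}\label{bijection}
Assume {\rm(M)}. Then $\omega\mapsto(R_\omega,\Ad U_\omega)$ induces a bijection from the set of ergodic states modulo equivariant automorphisms onto the set of conjugacy classes of ergodic actions of $G$ on von Neumann algebras. The group $\AInn_G(A)$ has the same orbits.
\end{corollary}

The invariant pure states form the single orbit belonging to the action on $\C$. Ergodic actions on matrix algebras come from irreducible projective representations, which is how $H^2(G,\T)$ enters. Theorem~\ref{states} also shows how far beyond ergodic states transitivity extends: in the class considered there, it holds exactly when $R_\omega^G$ is finite-dimensional.

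In Section~\ref{noninv} we drop the invariance of the states. Theorem~\ref{cuntz} classifies \emph{all} pure states of $\cO_d$, up to unitary equivalence and gauge-equivariant automorphisms, by an ergodic automorphism of an injective von Neumann algebra, and every such automorphism occurs. The states of \cite{BK00} belong to the shift on $\ell^\infty(\Z)$. In Section~\ref{noncompact} we prove the analogue of (\ref{main}) for locally compact groups, without assuming amenability. There $\beta$ commutes with the action up to a cocycle, which can be made arbitrarily small on a given compact set but cannot be removed in general.

All of these results rest on Proposition~\ref{transitivity}. Its back-and-forth argument is modelled on \cite{FKK01}. The almost central unitaries are produced by quasicentral approximate units, in the manner familiar from the lifting of central sequences (see for instance \cite{KR14}). We leave open the range of the invariants when (M) fails.

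\section{Transitivity by unitaries from a subalgebra}\label{relative}

In this section $B\subset A$ are separable C*-algebras with a common unit, $(a_j)$ is a dense sequence in the unit ball of $A$, and $\gamma$ is an action of a locally compact group $\Gamma$ on $B$. In the applications $\Gamma$ is trivial until Section~\ref{noncompact}.

A bounded sequence $(y_k)$ in $B$ is \emph{central} if $\|[y_k,a]\|\to0$ for all $a\in A$ and $\|\gamma_g(y_k)-y_k\|\to0$ uniformly on compact subsets of $\Gamma$. The central sequences form a unital C*-algebra. A representation $\pi$ of $A$ has the \emph{lifting property} if, whenever $x_k\in B$ are contractions with $\pi([x_k,a])\to0$ strongly for all $a\in A$, there is a central sequence of contractions $(y_k)$ with $\pi(x_k-y_k)\to0$ strongly.

\begin{lemma}\label{lifting}
Let $\Gamma$ be trivial. Suppose that $A$ is the closed linear span of the entries of those tuples $(s_1,\ldots,s_m)$ in $A$ for which $\sum_is_i^*bs_i\in B$ for all $b\in B$. Then every representation of $A$ has the lifting property. This applies if $B=A^G$ for an action of a compact group $G$.
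\end{lemma}

\begin{proof}
Let $\pi$ and $x=(x_k)$ be as in the definition, and regard $A$ as the constant sequences in $\ell^\infty(A)$. Let $J$ be the C*-algebra of all $y\in\ell^\infty(B)$ such that $\pi(y_k)\to0$ $*$-strongly, and let $(e_\nu)$ be an approximate unit of $J$.

Take a tuple $(s_i)$ as in the statement. Put either $z_i=ys_i$ with $y\in J$, or $z_i=[x,s_i]$. In both cases the sequences $z_i$ tend strongly to zero in $\pi$, and expanding the products shows that $\sum_iz_i^*z_i\in\ell^\infty(B)$. Hence $\sum_iz_i^*z_i\in J$ and $\|z_i(1-e_\nu)\|\to0$. By linearity and density,
$$
\|ya(1-e_\nu)\|\to0,\qquad\|[x,a](1-e_\nu)\|\to0\qquad(y\in J,\ a\in A).
$$
The first relation shows that $D=\overline{J\ell^\infty(A)J}$ is an ideal in $A+D$. So the convex hull of $(e_\nu)$ contains an approximate unit $(f_\mu)$ of $D$ which is quasicentral for $A$ \cite{Arv77}. The second relation gives $\|[x,a](1-f_\mu)\|\to0$. Since
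$$
[x(1-f),a]=[x,a](1-f)-x[f,a],
$$
there are positive contractions $f^{(m)}\in J$ with $\|[x(1-f^{(m)}),a_j]\|<1/m$ for $j\leq m$. Let $m(k)\to\infty$ so slowly that $\pi(f^{(m(k))}_k)\to0$ strongly, and put $y_k=x_k(1-f_k^{(m(k))})$.

If $B=A^G$, use the tuples with $\alpha_g(s_i)=\sum_ju_{ji}(g)s_j$ for a unitary representation $u$. Their entries span a dense subspace by the Peter--Weyl theorem.
\end{proof}

We next record two standard facts, valid on any Hilbert space. We write $\omega_\xi=\langle\,\cdot\,\xi,\xi\rangle$.

\begin{lemma}\label{vectors}
Let $C\subset\cB(H)$ be a C*-algebra containing $1$, and let $\xi,\eta\in H$.

{\rm(i)} There is a contraction $X\in C''$ with $\|X\xi-\eta\|^2\leq\|(\omega_\xi-\omega_\eta)|_{C'}\|$.

{\rm(ii)} For every contraction $X\in C''$ and $\varepsilon>0$ there is $h=h^*\in C$ with
${\rm Re}\langle e^{ih}\xi,\eta\rangle>{\rm Re}\langle X\xi,\eta\rangle-\varepsilon$.
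\end{lemma}

\begin{proof}
(i) Let $\xi_0,\eta_0$ represent the two functionals in the natural cone of a standard form of $C'$. Then $\|\xi_0-\eta_0\|^2\leq\|(\omega_\xi-\omega_\eta)|_{C'}\|$ \cite{Haa75}. The maps $v:n\xi_0\mapsto n\xi$ and $w:n\eta_0\mapsto n\eta$, $n\in C'$, extend to $C'$-linear partial isometries. Take $X=wv^*$.

(ii) By the Russo--Dye theorem some unitary $e^{iT}$, $T=T^*\in C''$, satisfies the inequality. Apply Kaplansky's density theorem to $T$.
\end{proof}

Fix a further C*-algebra $Q$. By a \emph{pair} $(\pi,\rho)$ we mean representations of $A$ and $Q$ on one Hilbert space $H$ such that
$$
\rho(Q)''=\pi(B)'.
$$
For a unit vector $\xi\in H$ and $a\in A$ put
$$
\Phi_\xi(a)=\omega_{\pi(a)\xi}\circ\rho\in Q^*.
$$
Then
\begin{equation}\label{covariance}
\Phi_{\pi(u)\xi}(a)=\Phi_\xi(au)=\Phi_\xi(u^*au),\qquad u\in\cU(B).
\end{equation}
For unit vectors $\xi,\eta$, possibly belonging to different pairs, define
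$$
\Delta(\xi,\eta)=\sum_j2^{-j}\|\Phi_\xi(a_j)-\Phi_\eta(a_j)\|.
$$
Convergence in this pseudometric means norm convergence of $\Phi(a)$ for every $a\in A$.

\begin{lemma}\label{local}
Let $(\pi,\rho)$ be a pair on $H$ such that $\pi$ has the lifting property and a cyclic unit vector $\xi$. Let $F\subset A$ and $K\subset\Gamma$ be compact, and let $\varepsilon>0$. There is $\delta>0$ such that for every unit vector $\eta\in H$ with $\Delta(\xi,\eta)<\delta$ there is $h=h^*\in B$ with
$$
\|\pi(e^{ih})\xi-\eta\|<\varepsilon,\qquad\|[h,a]\|<\varepsilon\ \ (a\in F),\qquad\|\gamma_g(h)-h\|<\varepsilon\ \ (g\in K).
$$
\end{lemma}

\begin{proof}
Suppose that $\Delta(\xi,\eta_k)\to0$ and that no $\eta_k$ admits such an $h$. Fix $m$. By polarization and Kaplansky's theorem, the functionals on $M_m(\pi(B)')$ defined by the vectors $(\pi(a_j)\eta_k)_{j\leq m}\in H^m$ converge in norm to the one defined by $(\pi(a_j)\xi)_{j\leq m}$. Apply Lemma~\ref{vectors}(i) to the diagonal representation of $B$ on $H^m$, use Kaplansky's theorem again, and let $m$ grow slowly with $k$. We obtain contractions $x_k\in B$ with
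$$
\|\pi(x_ka)\xi-\pi(a)\eta_k\|\to0,\qquad a\in A.
$$
Consequently $\pi([x_k,a])\pi(c)\xi=\pi(x_kac)\xi-\pi(a)\pi(x_kc)\xi\to0$ for $a,c\in A$. As $\xi$ is cyclic, the lifting property gives a central sequence of contractions $(y_k)$ with $\|\pi(y_k)\xi-\eta_k\|\to0$.

Let the C*-algebra of central sequences act on the ultrapower of $H$ along a free ultrafilter $\mathcal F$. The contraction $(y_k)$ maps the unit vector $(\xi)$ to the unit vector $(\eta_k)$. By Lemma~\ref{vectors}(ii) there is a self-adjoint central sequence $(h_k)$ with $\lim_{\mathcal F}\|\pi(e^{ih_k})\xi-\eta_k\|<\varepsilon$. Then $h_k$ has all the required properties for some $k$, a contradiction.
\end{proof}

Call a continuous path $(u_t)_{t\geq0}$ in $\cU(B)$ with $u_0=1$ \emph{convergent} if $\Ad u_t$ tends pointwise to an automorphism of $A$, its \emph{limit}, and $u_t\gamma_g(u_t^*)$ converges uniformly on compact subsets of $\Gamma$. Convergent paths form a group under pointwise multiplication, because $c_g(u)=u\gamma_g(u^*)$ satisfies $c_g(uv)=\Ad u(c_g(v))c_g(u)$ and $c_g(u^*)=\Ad u^*(c_g(u)^*)$.

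\begin{proposition}\label{transitivity}
For $i=1,2$ let $(\pi_i,\rho_i)$ be a pair on $H_i$ such that $\pi_i$ has the lifting property and a cyclic unit vector $\xi_i$. Suppose that
\begin{equation}\label{hyp}
\inf_{u\in\cU(B)}\Delta(\pi_1(u)\xi_1,\xi_2)=0=\inf_{u\in\cU(B)}\Delta(\xi_1,\pi_2(u)\xi_2).
\end{equation}
Then there are a convergent path with limit $\beta$ and a unitary $W:H_2\to H_1$ such that
$$
\Ad W\circ\pi_2=\pi_1\circ\beta,\qquad\Ad W\circ\rho_2=\rho_1.
$$
\end{proposition}

\begin{proof}
The orbits $O_i=\pi_i(\cU(B))\xi_i$ consist of cyclic vectors. By (\ref{covariance}) and (\ref{hyp}), every vector in either orbit is a $\Delta$-limit of vectors in the other. Let $(K_n)$ be an increasing sequence of compact sets whose interiors cover $\Gamma$. We construct vectors $\eta_n$, in $O_1$ for odd $n$ and in $O_2$ for even $n$, and unitaries $u_n\in B$. In doing so we suppress $\pi_1,\pi_2$.

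Start with $\eta_1=\xi_1$, $u_1=u_2=1$ and $\delta_0=1$. Given $\eta_n$ and $u_n$, let
$$
F_n=\{a_j,\ u_na_ju_n^*: j\leq n\}\cup\{u_n\gamma_g(u_n^*):g\in K_n\}.
$$
Take $\delta_n<\delta_{n-1}/2$ from Lemma~\ref{local} for $(\eta_n,F_n,K_n,2^{-n})$, and choose $\eta_{n+1}$ in the other orbit with $\Delta(\eta_n,\eta_{n+1})<\delta_n/2$. If $n\geq2$, then $\Delta(\eta_{n-1},\eta_{n+1})<\delta_{n-1}$. Let $h_{n-1}$ be the element which the lemma provides for these two vectors, and put $u_{n+1}=e^{ih_{n-1}}u_{n-1}$. This completes the induction.

Let $p^{(1)}$ be the path formed by the segments $t\mapsto e^{ith_n}u_n$, $0\leq t\leq1$, with $n$ odd, and $p^{(2)}$ the one with $n$ even. We have $\|[e^{ith},a]\|\leq\|[h,a]\|$ and $\|\gamma_g(e^{ith})-e^{ith}\|\leq\|\gamma_g(h)-h\|$ for such $t$. So, as $p$ runs through the segment with index $n$, each of
$$
pa_jp^*,\quad p^*a_jp\quad(j\leq n),\qquad p\gamma_g(p^*)\quad(g\in K_n)
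$$
stays within $2^{1-n}$ of its initial value. Thus both paths are convergent. Call their limits $\beta_1,\beta_2$.

Since $\|u_{n+2}^*\eta_{n+2}-u_n^*\eta_n\|=\|\eta_{n+2}-e^{ih_n}\eta_n\|<2^{-n}$, the vectors $u_n^*\eta_n$ converge along odd and even $n$ to unit vectors $\zeta_1$ and $\zeta_2$. As $\zeta_i$ is in the norm closure of $\cU(B)\xi_i$, the vector $\xi_i$ is in the norm closure of $\cU(B)\zeta_i$. Hence $\zeta_i$ is cyclic. By (\ref{covariance}),
$$
\Phi_{\eta_n}(a)=\Phi_{u_n^*\eta_n}(u_n^*au_n)\longrightarrow\Phi_{\zeta_i}(\beta_i^{-1}(a))
$$
along $n\equiv i$ mod $2$. Since $\Delta(\eta_n,\eta_{n+1})\to0$, we get $\Phi_{\zeta_2}=\Phi_{\zeta_1}\circ\beta$ with $\beta=\beta_1^{-1}\beta_2$. Now $\|\Phi_\zeta(a)\|=\|\pi(a)\zeta\|^2$, so
$$
W\pi_2(a)\zeta_2=\pi_1(\beta(a))\zeta_1
$$
defines a unitary intertwining $\pi_2$ and $\pi_1\circ\beta$. It satisfies $\omega_{W\zeta}\circ\rho_1=\omega_\zeta\circ\rho_2$ for all $\zeta\in H_2$, and therefore intertwines $\rho_2$ and $\rho_1$.
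\end{proof}

Conversely, the conclusion implies (\ref{hyp}) for $\xi_1=W\xi_2$, by (\ref{covariance}).

\section{Transitivity of the equivariant automorphisms on ergodic states}

Let $\alpha$ be any action of a compact group $G$ on a separable C*-algebra $A$. We apply Section~\ref{relative} to $\tilde A^G\subset\tilde A$, where $\tilde A$ is $A$ with a unit adjoined if it has none.

Let $(\pi,U)$ be a covariant representation on $H$, and put $R=\pi(A)'$. The elements of $R$ on which $\Ad U$ is norm continuous form a weakly dense C*-subalgebra $R^c$. Averaging over $G$ gives $\pi(A^G)''=\pi(A)''\cap U(G)'$. Hence the natural representation $\rho$ of
$$
Q=R^c\rtimes G
$$
makes $(\pi,\rho)$ a pair. Let $P$ be the projection onto the space $H^G$ of invariant vectors. Since $PrU_gP=\int U_hrU_h^*\,dh\,P$ for $r\in R$, the commutant of $\pi(A^G)$ on $H^G$ is $R^GP$.

\begin{lemma}\label{kadison}
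Suppose that $R^G$ is finite-dimensional. If $\xi,\eta\in H^G$ define the same functional on $R^G$, then $\eta=\pi(e^{ih})\xi$ for some $h=h^*\in A^G$.
\end{lemma}

\begin{proof}
We can write $H^G$ as a finite sum $\bigoplus_jE_j\otimes\C^{m_j}$, where the $E_j$ carry inequivalent irreducible representations of $A^G$. For each $j$ the components of $\xi$ and $\eta$ are two $m_j$-tuples in $E_j$ with the same Gram matrix. They are therefore related by a unitary $e^{iT_j}$ of their joint span. Kadison's transitivity theorem \cite[2.8.3]{Dix77} gives a self-adjoint $h$ acting as $T_j$ on this span for every $j$.
\end{proof}

For an ergodic state $\omega$, the algebra $A\otimes_{\max}R_\omega^c$ acts on $H_\omega$ by $a\otimes r\mapsto\pi_\omega(a)r$. Its fixed point algebra under the diagonal action leaves $H_\omega^G$ invariant, and we define
$$
I_\omega=\ker\big((A\otimes_{\max}R_\omega^c)^G\to\cB(H_\omega^G)\big).
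$$
If $\omega$ is pure, then $R_\omega=\C$ and $I_\omega=\ker\pi_{\omega|A^G}$.

We need the theorem of H\o egh-Krohn, Landstad and St\o rmer \cite{HLS81}: if $G$ acts ergodically on a von Neumann algebra $R$, then every irreducible representation of $G$ has finite multiplicity in $R$, and $R$ is finite and injective. Let $z\in C^*(G)\subset R^c\rtimes G$ be a finite sum of minimal central projections of $C^*(G)$. The usual isomorphism $R^c\rtimes G\cong(R^c\otimes{\mathcal K}(L^2(G)))^G$ then shows that
\begin{equation}\label{finite}
z(R^c\rtimes G)z\cong\big(R^c\otimes\cB(zL^2(G))\big)^G\quad\mbox{is finite-dimensional.}
\end{equation}

\begin{theorem}\label{ergodic}
Let a compact group $G$ act on a separable C*-algebra $A$, and let $\omega_1,\omega_2$ be ergodic states. The following conditions are equivalent:

{\rm(i)} $\omega_2=\omega_1\circ\beta$ for some $\beta\in\AInn_G(A)$.

{\rm(ii)} There is an equivariant isomorphism $\theta:R_{\omega_2}\to R_{\omega_1}$ with $(\id\otimes\theta)(I_{\omega_2})=I_{\omega_1}$.

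\noindent In particular {\rm(\ref{main})} holds for invariant pure states.
\end{theorem}

\begin{proof}
Write $(\pi_i,U_i,H_i,\Omega_i)$ for the GNS data.

(i)$\Rightarrow$(ii). The unitary $\pi_2(a)\Omega_2\mapsto\pi_1(\beta(a))\Omega_1$ implements an equivariant isomorphism $\theta$ with $(\beta\otimes\theta)(I_{\omega_2})=I_{\omega_1}$. On the fixed point algebra, $\beta\otimes\id$ is a pointwise limit of conjugations by the multipliers $u_t\otimes1$, so it preserves every closed ideal.

(ii)$\Rightarrow$(i). Identify the two commutants with one algebra $R$ by means of $\theta$. Let $\Pi_i$ be the representation of $D=A\otimes_{\max}R^c$ on $H_i$. The representations of $D^G$ on $H_1^G$ and $H_2^G$ are irreducible and have the same kernel. By \cite[3.4.1]{Dix77} there is a net of unit vectors $\eta_\nu\in H_1^G$ with
$$
\omega_{\eta_\nu}\circ\Pi_1\to\omega_{\Omega_2}\circ\Pi_2
$$
pointwise on $D^G$. The convergence extends to $D$ because these states are invariant, and then to $\tilde A\otimes_{\max}R^c$ because the limit has norm one on the ideal $D$.

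For an invariant vector $\eta\in H_i$, $a\in\tilde A$ and $q\in C(G,R^c)\subset Q$ we have
$$
\Phi_\eta(a)(q)=\omega_\eta\circ\Pi_i\Big(\int_Ga^*\alpha_g(a)\otimes q(g)\,dg\Big).
$$
Thus $\Phi_{\eta_\nu}(a)\to\Phi_{\Omega_2}(a)$ weak$^*$. If $a$ lies in a finite-dimensional invariant subspace, there is one projection $z$ as in (\ref{finite}) which fixes $\pi_i(a)\eta$ for all invariant $\eta$. All the functionals in question are then supported on $zQz$, so they converge in norm. Such elements $a$ are dense, and therefore $\Delta(\eta_\nu,\Omega_2)\to0$.

By Lemma~\ref{kadison}, $\eta_\nu\in\pi_1(\cU(\tilde A^G))\Omega_1$. This and the symmetric argument prove (\ref{hyp}). Lemma~\ref{lifting} and Proposition~\ref{transitivity} give $\beta\in\AInn_G(A)$ and $W$. As $W$ intertwines $U_2$ and $U_1$, Lemma~\ref{kadison} yields $h=h^*\in A^G$ with $W\Omega_2=\pi_1(e^{ih})\Omega_1$. Hence $\omega_2=\omega_1\circ\Ad e^{-ih}\circ\beta$.
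\end{proof}

\section{Covariant representations with prescribed commutant}

In this section we assume (M) and put $B=A^G$. Two known consequences of (M) will be used. First, $A\rtimes G$ is simple \cite[Proposition A]{Muk25}. Second, $A$ has an invariant pure state: by Izumi's theorem \cite[Theorem 1.1]{Izu24} the action is quasi-product in the sense of \cite{BEK93}. We fix such a state $\omega$.

The approximation argument below follows Kirchberg's way of realizing completely positive maps as compressions. An equivariant form of it for Kirchberg algebras is \cite[Theorem 6.1]{Izu24}. We abbreviate ``unital completely positive'' to ucp.

\begin{lemma}\label{compress}
Let $L$ be a finite-dimensional unitary representation of $G$, and let $\psi:A\to\cB(L)$ be an equivariant ucp map. There are equivariant isometries $Z_k:L\to H_\omega$ with $Z_k^*\pi_\omega(a)Z_k\to\psi(a)$ for all $a\in A$.
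\end{lemma}

\begin{proof}
The minimal Stinespring dilation $\pi_0$ of $\psi$, on a space $H_0\supset L$, is covariant for $V_g\pi_0(a)\ell=\pi_0(\alpha_g(a))g\ell$. The algebra $A\rtimes G$ is separable and simple, and it is not elementary since $B$ is a corner of it. By Voiculescu's theorem \cite{Voi76} there are unitaries $Y_k:H_0\to H_\omega$ with
$$
Y_k(\pi_0\rtimes V)(x)-(\pi_\omega\rtimes U_\omega)(x)Y_k\to0
$$
in norm for $x\in A\rtimes G$, and hence strongly for every multiplier $x$. By dominated convergence, the equivariant maps $\int U_\omega(g)Y_kV_g^*\,dg\,|_L$ differ from $Y_k|_L$ by a null sequence. For large $k$ take the isometries in their polar decompositions.
\end{proof}

Fix a von Neumann algebra $R$ with separable predual and an action $\kappa$ of $G$ on $R$. A \emph{module} is a Hilbert space $H$ with a faithful normal representation of $R$ and a unitary representation $U$ of $G$ implementing $\kappa$. Module maps intertwine both $R$ and $G$. If $L$ is a unitary representation of $G$, then $L\otimes H$ is a module, with $R$ acting on the second factor and $G$ diagonally. We write $M=R'\subset\cB(H)$, and call $H$ \emph{infinite} if $M^G$ is properly infinite. Let $\cX(H)$ be the set of unital equivariant $*$-homomorphisms $A\to M$. It is a Polish space under pointwise strong convergence.

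If $H$ is infinite, $\pi\in\cX(H)$ and $b\in B$ is positive and nonzero, then
\begin{equation}\label{full}
\mbox{the support projection $f$ of $\pi(b)$ is equivalent to $1$ in $M^G$.}
\end{equation}
Indeed $1=\sum_{j=1}^nc_j^*bc_j$ with $c_j\in B$, so $1$ is subequivalent to $n$ copies of $f$. Hence $f$ is properly infinite with central support $1$, and $M^G$ is countably decomposable.

\begin{lemma}\label{excision}
Let $H$ be an infinite module, $\pi\in\cX(H)$, and $Z:L\to H_\omega$ an equivariant isometry with $\dim L<\infty$. There are isometric module maps $Y_k:L\otimes H\to H$ with
$$
\|Y_k^*\pi(a)Y_k-Z^*\pi_\omega(a)Z\otimes1\|\to0,\qquad a\in A.
$$
\end{lemma}

\begin{proof}
We excise $\omega$ as in \cite{AAP86}. Let $\mathcal L$ be its left kernel. The invariant C*-algebra $\mathcal L\cap\mathcal L^*$ has an approximate unit $(1-e_k)$ in $B$, and $\|e_k\|=\omega(e_k)=1$. Since $\ker\omega=\mathcal L+\mathcal L^*$, we have $\|e_k(a-\omega(a))e_k\|\to0$. By (\ref{full}) there is an isometry $v_k\in M^G$ with range projection $1_{(1-1/k,1]}(\pi(e_k))$. Then
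$$
\|v_k^*\pi(a)v_k-\omega(a)\|\to0,\qquad a\in A.
$$
By Kadison's theorem $\pi_\omega(A)\Omega_\omega=H_\omega$. Lifting $Z$ linearly and averaging, we get an equivariant linear map $x:L\to A$ with $\pi_\omega(x(\ell))\Omega_\omega=Z\ell$. The module maps
$$
\ell\otimes\zeta\mapsto\pi(x(\ell))v_k\zeta
$$
satisfy the required limit relation. Taking $a=1$ shows that they are asymptotically isometric in norm, and polar decomposition completes the proof.
\end{proof}

\begin{lemma}\label{module}
Up to isomorphism there is exactly one infinite module $H$ with $\cX(H)\neq\emptyset$.
\end{lemma}

\begin{proof}
For any module $H_0$, such as the standard form of $R$, the module $H_\omega\otimes\ell^2\otimes H_0$ is an example. Let $H$ be any example. By Lemma~\ref{compress} with $\psi=\omega(\cdot)1$ and Lemma~\ref{excision}, $L\otimes H$ embeds in $H$ for every finite-dimensional $L$. Since $H\cong\ell^2\otimes H$, the module $L^2(G)\otimes H$ embeds in $H$. It also contains $H$, so the two are isomorphic.

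The unitary $\zeta(g)\mapsto U_g^*\zeta(g)$ of $L^2(G,H)$ turns the action of $G$ into left translation and the action of $r\in R$ into multiplication by $g\mapsto\kappa_g^{-1}(r)$. Thus $L^2(G)\otimes H$ depends only on the representation of $R$ on $H$. This representation is faithful and normal with properly infinite commutant, and so it is unique up to unitary equivalence.
\end{proof}

The next lemma yields both uniqueness and existence.

\begin{lemma}\label{approx}
Let $R$ be injective, $H$ an infinite module, $\pi,\pi'\in\cX(H)$, and $y\in M$ a contraction. There are unitaries $V_k\in M^G$ and contractions $c_k\in A$ such that
$$
V_k^*\pi(a)V_k\to\pi'(a)\ \mbox{strongly}\ \ (a\in A),\qquad V_k^*\pi(c_k)V_k\to y\ \mbox{weakly}.
$$
\end{lemma}

\begin{proof}
Consider all $(V^*\pi(\cdot)V,\,V^*\pi(c)V)$ with contractions $V\in M^G$ and $c\in A$. Let $\mathcal E$ be the closure of this set under pointwise weak convergence in the first entry and weak convergence in the second. Then
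\begin{equation}\label{inE}
\big(T^*(\psi(\cdot)\otimes1)T,\ T^*(b\otimes1)T\big)\in\mathcal E
\end{equation}
whenever $L$ is a unitary representation of $G$, $T:H\to L\otimes H$ is a contractive module map, $\psi:A\to\cB(L)$ is equivariant ucp, and $b\in\cB(L)$ is a contraction. To see this, compress by finite rank invariant projections to reduce to $\dim L<\infty$. By Lemma~\ref{compress} we may then take $\psi=Z^*\pi_\omega(\cdot)Z$. As $\pi_\omega$ is irreducible, Kaplansky's theorem allows us to take $b=Z^*\pi_\omega(c)Z$ with $\|c\|\leq1$. Now use $V=Y_kT$ with $Y_k$ from Lemma~\ref{excision}.

We claim that $(\pi',y)\in\mathcal E$. We may assume that $y\in M^c$. The algebra $M$ is injective, hence semidiscrete (see \cite[Section 9.3]{BO08}). So $\id_M$ is a pointwise weak limit of maps $\phi_2\circ\phi_1$, with $\phi_1:M\to M_n$ and $\phi_2:M_n\to M$ ucp. Since $M$ is properly infinite, the positive matrix $[\phi_2(e_{ij})]$ has the form $[m_i^*m_j]$ with $m_j\in M$. Thus $\phi_2(b)=S^*(b\otimes1)S$ for an $R$-linear isometry $S:H\to\C^n\otimes H$.

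Let $L=L^2(G,\C^n)$ with left translation. For $m\in M^c$ let $\Psi(m)\in\cB(L)$ be multiplication by $g\mapsto\phi_1(U_g^*mU_g)$, and define $T:H\to L\otimes H$ by
$$
(T\zeta)(g)=(1\otimes U_g)SU_g^*\zeta.
$$
Then $\Psi$ is equivariant ucp, $T$ is an isometric module map, and
$$
T^*(\Psi(m)\otimes1)T=\int_GU_g\,\phi_2\phi_1(U_g^*mU_g)\,U_g^*\,dg.
$$
This tends weakly to $m$ as $\phi_2\phi_1\to\id$, because the $G$-orbits of $m$ and of vectors in $H$ are norm compact. The claim follows from (\ref{inE}) with $\psi=\Psi\circ\pi'$ and $b=\Psi(y)$.

The topology is metrizable, so we have contractions $V_k,c_k$ for which both limits in the statement hold weakly. In particular $\|V_k\zeta\|\to\|\zeta\|$ for all $\zeta$. Let $\xi=(2^{-j}\xi_j)_j\in\ell^2\otimes H$ for an orthonormal basis $(\xi_j)$, and apply Lemma~\ref{vectors}(ii) to $1\otimes M^G$, $X=1\otimes V_k$ and $\eta=X\xi$. This gives unitaries $V_k'\in M^G$ with $V_k'-V_k\to0$ strongly, and we may replace $V_k$ by $V'_k$. Finally, pointwise weak convergence of representations to a representation is pointwise strong.
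\end{proof}

Call a covariant representation $(\pi,U)$ \emph{admissible} if $\pi(A)'$ is injective and $\pi(A^G)''$ is properly infinite. The first condition is automatic for nuclear $A$.

\begin{theorem}\label{covariant}
Assume {\rm(M)}.

{\rm(i)} Every action of $G$ on an injective von Neumann algebra with separable predual is conjugate to $(\pi(A)',\Ad U)$ for some admissible $(\pi,U)$.

{\rm(ii)} Let $(\pi_1,U_1)$ and $(\pi_2,U_2)$ be admissible, and let $\theta:\pi_2(A)'\to\pi_1(A)'$ be an equivariant isomorphism. There are $\beta\in\AInn_G(A)$ and a unitary $W$ implementing $\theta$ such that $\Ad W\circ\pi_2=\pi_1\circ\beta$ and $\Ad W\circ U_2=U_1$.
\end{theorem}

\begin{proof}
(i) Take $H$ from Lemma~\ref{module}. Let $O$ be a nonempty relatively weakly open subset of the unit ball of $M$. The set of $\pi\in\cX(H)$ with $\pi(c)\in O$ for some contraction $c$ is open, and it is dense by Lemma~\ref{approx}. Letting $O$ run through a countable base, Baire's theorem gives $\pi$ with $\pi(A)''=M$. Then $\pi(A)'=R$ and $\pi(B)''=M^G$.

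(ii) Identify the commutants by $\theta$, and then the two modules by Lemma~\ref{module}. Now $\pi_1,\pi_2\in\cX(H)$ and $\pi_i(B)''=M^G$, and both representations form a pair with the same representation $\rho$ of $R^c\rtimes G$. Being properly infinite, $M^G$ has a cyclic unit vector $\xi$. By Lemma~\ref{approx} and Kaplansky's theorem there are $u_k\in\cU(B)$ with $\pi_1(u_k^*au_k)\to\pi_2(a)$ strongly. By (\ref{covariance}) this gives the first equality in (\ref{hyp}) for $\xi_1=\xi_2=\xi$, and the second follows by symmetry. Apply Lemma~\ref{lifting} and Proposition~\ref{transitivity}.
\end{proof}

We now return to states. An invariant state $\psi$ determines the faithful normal invariant state $\omega_{\Omega_\psi}$ of $R_\psi$. The isomorphism class of $(R_\psi,\Ad U_\psi,\omega_{\Omega_\psi})$ is unchanged by equivariant automorphisms of $A$, and we can say exactly when it determines the orbit.

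\begin{theorem}\label{states}
Assume {\rm(M)}. Let $\kappa$ be an action of $G$ on an injective von Neumann algebra $R$ with separable predual, and $\varphi$ a faithful normal invariant state of $R$. Let $\mathcal S$ be the set of invariant states $\psi$ of $A$ such that $(\pi_\psi,U_\psi)$ is admissible and
$$
(R_\psi,\Ad U_\psi,\omega_{\Omega_\psi})\cong(R,\kappa,\varphi).
$$
Then $\mathcal S$ is not empty. If $\dim R^G<\infty$, then $\AInn_G(A)$ acts transitively on $\mathcal S$. If $\dim R^G=\infty$, not even the group of all equivariant automorphisms does so.
\end{theorem}

\begin{proof}
Take $H=H_\omega\otimes\ell^2\otimes L^2(R,\varphi)$ and $\pi\in\cX(H)$ with $\pi(A)''=M$, as in the last proof. There is a vector $\xi\in H^G$ with $\omega_\xi|_R=\varphi$. Any such vector is separating for $R$, hence cyclic for $\pi$, and so $\omega_\xi\circ\pi\in\mathcal S$.

Let $\dim R^G<\infty$ and $\psi_1,\psi_2\in\mathcal S$. Apply Theorem~\ref{covariant}(ii) to a state-preserving $\theta$. The invariant vectors $W\Omega_{\psi_2}$ and $\Omega_{\psi_1}$ define the same state on $R_{\psi_1}$. Lemma~\ref{kadison} gives $\psi_2=\psi_1\circ\Ad e^{-ih}\circ\beta$ with $h=h^*\in B$.

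Let $\dim R^G=\infty$, and let $p\in M^G$ be the projection onto $\overline{R\xi}$. If $v\in M^G$ and $v^*v=p$, then $\psi_v=\omega_{v\xi}\circ\pi\in\mathcal S$. For positive $b\in B$ we have $\psi_v(b)=0$ if and only if $\pi(b)v=0$. It suffices to find one $\psi_v$ which is faithful on $B$ and one which is not. For the latter, choose nonzero positive $b,b'\in B$ with $bb'=0$, and use (\ref{full}) to place $vv^*$ under the support of $\pi(b')$.

For the former, note that $pM^Gp\,\xi$ is dense in $pH^G\supset R^G\xi$. So $pM^Gp$ is infinite-dimensional and contains a sequence $(p_j)$ of orthogonal nonzero projections. Let $(b_j)$ be dense among the positive elements of norm one in $B$. By (\ref{full}) there are projections $q_j\sim p_j$ in $M^G$ with $q_j\leq1_{(1/2,1]}(\pi(b_j))$. Then $q=\bigvee q_j$ is equivalent to a projection $p_0\leq p$.

There is $q'\geq q$ with $q'\sim p$. Indeed, after a central decomposition either $p-p_0\precsim1-q$, and we add a copy of $p-p_0$ to $q$, or $1-q\precsim p-p_0$, and we take $q'=1$. Choose $v$ with $v^*v=p$ and $vv^*=q'$. If $b\in B$ is positive of norm one and $\|b-b_j\|<1/2$, then $\pi(b)q_j\neq0$. Hence $\psi_v(b)\neq0$.
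\end{proof}

\begin{proof}[Proof of Corollary~\ref{bijection}]
An ergodic action of $G$ has a unique normal invariant state, which is faithful. By \cite{HLS81} the algebra is injective with separable predual. If $\psi$ is an ergodic state, (\ref{finite}) shows that $\pi_\psi|_B$ is a direct sum of irreducible representations. These are infinite-dimensional by (M), so $(\pi_\psi,U_\psi)$ is admissible. Now apply Theorem~\ref{states}.
\end{proof}

\section{Pure states which are not invariant}\label{noninv}

For an arbitrary representation $\pi$ of $A$ on a space $E$, let $\tilde\pi(a)$ be multiplication by $g\mapsto\pi(\alpha_g^{-1}(a))$ on $L^2(G,E)$. This representation is covariant for the left translations $\lambda$. Its commutant $R(\pi)=\tilde\pi(A)'$ carries the action $\Ad\lambda$ and contains $L^\infty(G)$. We call $\pi$ admissible if $(\tilde\pi,\lambda)$ is, that is, if $R(\pi)$ is injective and $\pi(A^G)''$ is properly infinite.

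\begin{proposition}\label{all}
Assume {\rm(M)}. Consider the admissible representations of $A$ modulo unitary equivalence and composition with equivariant automorphisms. Then $\pi\mapsto R(\pi)$ is a bijection onto the isomorphism classes of triples $(R,\kappa,\iota)$, where $R$ is injective with separable predual, $\kappa$ is an action of $G$ on $R$, and $\iota:L^\infty(G)\to R$ is a unital normal equivariant embedding. The same holds with $\AInn_G(A)$ in place of all equivariant automorphisms. The representation is irreducible exactly when $\iota(L^\infty(G))$ is maximal abelian in $R$.
\end{proposition}

\begin{proof}
The map is well defined, since $\widetilde{\pi\circ\beta}=\tilde\pi\circ\beta$ for equivariant $\beta$. If $\pi_1,\pi_2$ have isomorphic triples, Theorem~\ref{covariant}(ii) gives $\beta\in\AInn_G(A)$ and $W$ with $\Ad W\circ\tilde\pi_2=\tilde\pi_1\circ\beta$, where $W$ commutes with $L^\infty(G)$ and $\lambda$. These generate $\cB(L^2(G))$, so $W=1\otimes W_0$ and $\Ad W_0\circ\pi_2=\pi_1\circ\beta$.

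Given a triple, take $(\Pi,U)$ with commutant $R$ from Theorem~\ref{covariant}(i). By the Stone--von Neumann--Mackey theorem we may assume that the space is $L^2(G,E)$, that $U=\lambda$, and that $\iota$ is the action by multiplication. Each $\Pi(a)$ lies in $L^\infty(G)\bar\otimes\cB(E)$ and is norm continuous under translation, so it is a norm continuous function on $G$. Evaluation at the identity defines $\pi$ with $\tilde\pi=\Pi$.

Finally, $\tilde\pi(A)$ and $C(G)$ generate $C(G)\otimes\pi(A)$. Hence $R(\pi)\cap L^\infty(G)'=L^\infty(G)\bar\otimes\pi(A)'$.
\end{proof}

For the Cuntz algebra the invariant has a familiar form. Let $\pi$ be a representation of $\cO_d$ on $E$, and put
$$
S_i=\pi(s_i),\qquad\sigma(x)=\sum_{i=1}^dS_ixS_i^*,\qquad N_\pi=\pi(\UHF_d)'.
$$
Recall from \cite{BJP96} that $N_\pi=\bigcap_k\sigma^k(\cB(E))$ and that the fixed point algebra of $\sigma$ is $\pi(\cO_d)'$. So $\sigma$ restricts to an automorphism $\sigma_\pi$ of $N_\pi$, which is ergodic exactly when $\pi$ is irreducible.

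\begin{lemma}\label{infinite}
Every irreducible representation $\pi$ of $\cO_d$ is admissible for the gauge action.
\end{lemma}

\begin{proof}
As $\cO_d$ is nuclear, we need only show that $P=\pi(\UHF_d)''$ is properly infinite. We have $P=M_d\otimes\sigma(P)$, where $M_d$ is spanned by the $S_iS_j^*$. Hence the largest finite central projection of $P$ is fixed by $\sigma$, and equals $0$ or $1$.

Suppose it is $1$. Since $\UHF_d$ has a unique tracial state, $P$ is a II$_1$ factor, and $N_\pi$ is a factor of type II with trace ${\rm Tr}(f)=\dim_P(fE)$. As a module over $\sigma(P)\cong P$, the space $\sigma(f)E$ is the sum of $d$ copies of $fE$. Since $[P:\sigma(P)]=d^2$, it follows that ${\rm Tr}\circ\sigma_\pi=d^{-1}{\rm Tr}$.

Take a nonzero finite projection $f_0\in N_\pi$. Then $f=\bigvee_{k\geq0}\sigma^k(f_0)$ has finite trace, and $f-\sigma(f)$ is a nonzero projection with mutually orthogonal translates. If $e$ is a proper nonzero subprojection of it, then $\sum_{k\in\Z}\sigma_\pi^k(e)$ is a nontrivial invariant projection. This contradicts irreducibility.
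\end{proof}

\begin{theorem}\label{cuntz}
For irreducible representations $\pi_1,\pi_2$ of $\cO_d$ the following conditions are equivalent:

{\rm(i)} $\pi_2\cong\pi_1\circ\beta$ for an automorphism $\beta$ commuting with the gauge action.

{\rm(ii)} $\pi_2\cong\pi_1\circ\beta$ for some $\beta\in\AInn_\T(\cO_d)$.

{\rm(iii)} $(N_{\pi_1},\sigma_{\pi_1})$ and $(N_{\pi_2},\sigma_{\pi_2})$ are conjugate.

\noindent Every ergodic automorphism of an injective von Neumann algebra with separable predual is conjugate to $\sigma_\pi$ for some irreducible $\pi$.
\end{theorem}

\begin{proof}
For a triple $(R,\kappa,\iota)$ with $G=\T$, let $z\in R$ be the image of the identity function. By Landstad's characterization of crossed products \cite{Lan79}, $R=R^\T\rtimes_{\Ad z}\Z$ with $\kappa$ the dual action. Moreover $R$ is injective if and only if $R^\T$ is. So $(R,\kappa,\iota)\mapsto(R^\T,\Ad z)$ is a bijection from isomorphism classes of triples onto conjugacy classes of automorphisms of injective algebras with separable predual.

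We have $\tilde\pi(s_i)=z^*\otimes S_i$. In the basis $(\bar z^k)_{k\in\Z}$ of $L^2(\T)$, the algebra $R(\pi)^\T$ therefore consists of the diagonal operators $(x_k)$ with $x_{k+1}=\sigma(x_k)$. The map $(x_k)\mapsto x_0$ identifies $(R(\pi)^\T,\Ad z)$ with $(N_\pi,\sigma_\pi)$. The theorem now follows from Proposition~\ref{all} and Lemma~\ref{infinite}.
\end{proof}

\section{Invariant pure states for noncompact groups}\label{noncompact}

Let $\gamma$ be an action of a locally compact group $\Gamma$ on a separable C*-algebra $A_0$. We apply Section~\ref{relative} to
$$
B=\tilde A_0,\qquad A=B+A_0\rtimes\Gamma\subset M(A_0\rtimes\Gamma),
$$
with the full crossed product.

\begin{lemma}\label{lifting2}
Let $(\pi,U)$ be a covariant representation of $A_0$.

{\rm(i)} If $x_k\in B$ are contractions with $[\pi(x_k),U_g]\to0$ strongly for each $g$, there are contractions $y_k\in B$ with $\pi(x_k-y_k)\to0$ strongly and $\|\gamma_g(y_k)-y_k\|\to0$ uniformly on compact sets.

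{\rm(ii)} The representation of $A$ defined by $(\pi,U)$ has the lifting property.
\end{lemma}

\begin{proof}
(i) We have $\pi(\gamma_g(x_k)-x_k)\to0$ strongly. By dominated convergence we may replace $x_k$ by $\int f(g)\gamma_g(x_k)\,dg$ for a fixed probability density $f$. Then $x=(x_k)$ has a norm continuous orbit in $\ell^\infty(B)$. This orbit and $B$ generate a separable C*-algebra on which $\Gamma$ acts continuously. Let $J$ consist of its elements $y$ with $\pi(y_k)\to0$ $*$-strongly.

Then $J$ is an invariant ideal of $B+J$. By \cite[Lemma 1.4]{Kas88} it has an approximate unit $(e_m)$ which is quasicentral for $B$ and satisfies $\|\gamma_g(e_m)-e_m\|\to0$ uniformly on compact sets. The elements $z_g=\gamma_g(x)-x$ depend continuously on $g$, and $z_g^*z_g\in J$. So $\|z_g(1-e_m)\|\to0$ uniformly on compact sets, and the same is true of
$$
\|\gamma_g(x(1-e_m))-x(1-e_m)\|.
$$
A diagonal choice as in Lemma~\ref{lifting} gives $(y_k)$.

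(ii) If $\pi(x_k)$ asymptotically commutes with the image of $A$ in the strong topology, it does so with the image of every multiplier of $A_0\rtimes\Gamma$, and in particular with $U_g$. In the proof of (i) we now also have $[x,b]^*[x,b]\in J$ for $b\in B$. So we can arrange in addition that $\|[y_k,b]\|\to0$. For $f\in C_c(\Gamma,A_0)$ the functions $[y_k,f](g)=y_kf(g)-f(g)\gamma_g(y_k)$ then tend to zero in $L^1$. Thus $(y_k)$ is central.
\end{proof}

\begin{theorem}\label{lc}
Let $\omega_1,\omega_2$ be invariant pure states of $A_0$, with GNS data $(\pi_i,U_i,H_i,\Omega_i)$. The following conditions are equivalent:

{\rm(i)} $\pi_1\rtimes U_1$ and $\pi_2\rtimes U_2$ have the same kernel in $A_0\rtimes\Gamma$.

{\rm(ii)} There is a continuous path $(u_t)$ in $\cU(\tilde A_0)$ with $u_0=1$ such that $\Ad u_t$ converges to an automorphism $\beta$ of $A_0$, $u_t\gamma_g(u_t^*)\to w_g$ uniformly on compact sets, and
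$$
\omega_2=\omega_1\circ\beta,\qquad\omega_1(w_g)=1\quad(g\in\Gamma).
$$
In this case $\beta\gamma_g\beta^{-1}=\Ad w_g\circ\gamma_g$. Given a compact set $K\subset\Gamma$ and $\varepsilon>0$, one can arrange that $\|w_g-1\|<\varepsilon$ for $g\in K$.
\end{theorem}

\begin{proof}
For a path with the two convergence properties in (ii), $\Ad u_t$ converges on $A_0\rtimes\Gamma$ to the automorphism given by
\begin{equation}\label{extension}
\hat\beta(f)(g)=\beta(f(g))w_g,\qquad f\in C_c(\Gamma,A_0).
\end{equation}
The formula for $\beta\gamma_g\beta^{-1}$ follows by passing to the limit in $\Ad u_t\circ\gamma_g\circ\Ad u_t^*$.

(ii)$\Rightarrow$(i). The vector state of $\Omega_i$ on the crossed product is $\hat\omega_i(f)=\int\omega_i(f(g))\,dg$. So $\hat\omega_2=\hat\omega_1\circ\hat\beta$, and $\hat\beta$ preserves every closed ideal.

(i)$\Rightarrow$(ii). The algebra $B$ acts irreducibly on each $H_i$, so we have pairs with $Q=\C$. By \cite[3.4.1]{Dix77}, $\hat\omega_2$ is a weak$^*$ limit of vector states from $H_1$, and the convergence extends to multipliers. By Kadison's theorem every unit vector of $H_1$ lies in $\pi_1(\cU(B))\Omega_1$. This and the symmetric argument give (\ref{hyp}).

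Lemma~\ref{lifting2} and Proposition~\ref{transitivity} provide a convergent path and a unitary $W$. If $c$ is in the identity component of $\cU(B)$, we may multiply the path on the left by a path from $1$ which is eventually equal to $c$, and replace $W$ by $\pi_1(c)W$. So by Kadison's theorem we may assume that $W\Omega_2=\Omega_1$. Then $\omega_2=\omega_1\circ\beta$. By (\ref{extension}), $WU_2(g)W^*=\pi_1(w_g)U_1(g)$, and hence $\pi_1(w_g)\Omega_1=\Omega_1$.

It remains to make $w$ small. Put
$$
w_g^{(k)}=u_k^*w_g\gamma_g(u_k),\qquad\eta_k=\pi_1(u_k^*)\Omega_1.
$$
Then $w^{(k)}_g\to1$ uniformly on compact sets, and $\pi_1(w_g^{(k)})U_1(g)$ fixes $\eta_k$. So the rank one operators $X_k=\langle\,\cdot\,,\Omega_1\rangle\eta_k$ satisfy $\|[X_k,U_1(g)]\|\to0$. Choose contractions $x_k\in B$ with $\pi_1(x_k)-X_k\to0$ strongly, and apply Lemma~\ref{lifting2}(i). Then repeat the last paragraph of the proof of Lemma~\ref{local}, using the C*-algebra of bounded sequences which are asymptotically invariant uniformly on compact sets. For $\delta>0$ we obtain $k$ and $h=h^*\in B$ with
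$$
\|\pi_1(e^{ih})\Omega_1-\eta_k\|<\delta,\qquad\|\gamma_g(h)-h\|<\delta,\quad\|w_g^{(k)}-1\|<\delta\quad(g\in K).
$$
Kadison's theorem, applied to a rotation in two dimensions, gives a self-adjoint $h'\in B$ with $\|h'\|\leq2\delta$ such that $v=e^{ih'}e^{ih}$ maps $\Omega_1$ exactly to $\eta_k$. Then $\|\gamma_g(v)-v\|<5\delta$ on $K$, and $u_kv$ fixes $\Omega_1$. Modifying the path as above with $c=(u_kv)^*$ therefore preserves (ii). It replaces $w_g$ by $v^*w_g^{(k)}\gamma_g(v)$, which is within $6\delta$ of $1$ on $K$.
\end{proof}

The cocycle cannot be omitted, even for $\Gamma=\Z$. Restrict the action (\ref{example}) to a dense subgroup $\Z\subset\T$. Each $\alpha_z$ with $z\neq1$ is outer, as it acts nontrivially on central sequences. So the crossed product by $\Z$ is simple \cite{Kis81}, and Theorem~\ref{lc} applies to the two product states of the introduction. But an automorphism commuting with $\Z$ commutes with $\T$, and no such automorphism relates these states.

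\end{document}
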